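# Canonical systems and singular continuous spectrum of random perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a translation invariant operator of finite range, perturbed by independent identically distributed rank one terms with an absolutely continuous law, can be almost surely purely singular continuous. The operator is the Laplacian on a Cayley graph of the lamplighter group, with random conductances on the edges that switch a lamp. Without these edges it is pure point. For every absolutely continuous law of the conductances it is almost surely purely singular continuous on $[0,8]$ and pure point outside $[0,8]$. We also prove that a typical interval of length $r$ in the continuous spectrum has spectral measure $\exp(-\sqrt{\log (1/r)})$, up to a constant factor in the exponent.

## Introduction

This paper concerns the spectral type of operators
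$$A+\sum_k\omega_k(\cdot,\phi_k)\phi_k$$
with infinitely many independent couplings $\omega_k$. Section 1 collects the facts on rank one perturbations that we need and introduces two equivalent forms of our operator. The main theorem is stated and proved in Section 2.

The spectral measures of a rank one family disintegrate Lebesgue measure. In the language of [P], they form a canonical system. This is the basis of the Simon–Wolff criterion [S-W], and it is the usual reason why absolutely continuous randomness removes singular continuous spectrum. Such spectrum may occur for a dense $G_\delta$ set of couplings ([G], [R-M-S]) and still have probability zero. For finitely many cyclic vectors $\phi_k$, Poltoratski [P] proved that the perturbed operator is pure point almost everywhere as soon as this holds on each coordinate axis.

The motivation for these results is the Anderson model, where infinitely many couplings are distributed homogeneously in space. The preprints [O1] and [O2] give pure point spectrum on $\mathbb Z^2$ and, at weak disorder, an interval of absolutely continuous spectrum on $\mathbb Z^d$, $d\ge3$. One usually expects that a homogeneous model of finite range has only these two phases. Zirnbauer [Z] has argued on physical grounds for a third, singular continuous, phase. Almost sure singular continuous spectrum is known for decaying random potentials (see [K-L-S]) and on certain inhomogeneous trees [A-W]. We know of no published example that has finite range, is invariant in law under a transitive group, and has independent absolutely continuous couplings.

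We will give such an example. Let $L_0$ be the Laplacian on the lamplighter group studied by Grigorchuk and Żuk [G-Z]. It is pure point, with spectrum $[0,8]$. Add the edges that switch the current lamp and give them conductances $\omega_e$. Each new edge is a rank one perturbation, and finitely many of them leave the operator pure point for almost all values of the couplings.

We will prove that if *all* the $\omega_e$ are independent with a common density, then almost surely the spectrum in $[0,8]$ is purely singular continuous and the rest is pure point. Nothing is assumed about the density. In particular:

- If the conductances are uniform on $[0,\lambda]$ with $0<\lambda\le1$, the whole operator is purely singular continuous.
- If $\lambda>1$, there is a mobility edge exactly at the energy $8$.

So the third phase exists, and the principle of [P] that the coordinate axes determine the spectral type fails for a homogeneous infinite family. Delocalization of flat bands by disorder was observed numerically, in other models, in [G-N-M] and [C-P-S].

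The theorem does not decide whether the Anderson model on $\mathbb Z^d$ has singular continuous spectrum. Our group has exponential growth. Our vectors $\phi_k$ are jointly cyclic, but they do not span the space. The proof uses both features.

The operator splits into copies of an operator on the canopy tree with a random potential on the leaves only. The splitting is a variant of the computation of eigenfunctions in [B-W]. With a potential at *every* vertex of this tree, Aizenman and Warzel [A-W] proved pure point spectrum, under a regularity assumption that covers the Cauchy law.

At a fixed energy our tree is a hierarchical Anderson model whose couplings depend on the energy and, inside the band, do not decay. Hierarchical models with exponentially decaying couplings are pure point ([M], [K], [vS-W]). For non-decaying couplings of alternating sign, Monthus and Garel [M-G] found Cauchy fixed points and numerical evidence of critical states. Singular continuous spectrum for a non-random operator on the lamplighter group is due to Grabowski and Virág (see [G-S]) and has a different origin.

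Our use of Cauchy laws goes back to Lloyd and, for hierarchical models, to [M]. The convex function in Lemma 7 comes from Froese, Hasler and Spitzer [F-H-S]. Inequality (19) is an instance of the mass transport principle.

## 1. Canonical systems and Cauchy transforms on a tree

For a finite positive measure $\nu$ on $\mathbb R$ put
$$K\nu(z)=\int\frac{d\nu(x)}{x-z}.$$
We write $|B|$ for the Lebesgue measure of $B$. The letters $c$ and $C$ denote positive constants.

Let $A$ be a self-adjoint operator and $\phi$ a unit vector. Let $\mu_\lambda$ be the spectral measure of $\phi$ for $A+\lambda(\cdot,\phi)\phi$. Then
$$K\mu_\lambda(z)=\frac1{\lambda-t(z)},\qquad t=-\frac1{K\mu_0}.\tag1$$
In a finite-dimensional space $\mu_\lambda$ is therefore concentrated on the level set $\{t=\lambda\}$. In all cases we have the following disintegration formula.

**Theorem 1** (see [S-W], [P]). *For every Borel set $B\subset\mathbb R$,*
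$$\int_{\mathbb R}\mu_\lambda(B)\,d\lambda=|B|.$$

We will also use three elementary estimates.

**Lemma 2.** *Let $s>0$ and $r\ge0$.*

*1) If $\nu(\mathbb R)\le2$, then $|\{E:|K\nu(E+ir)|>s\}|\le C/s$, with an absolute constant $C$.*

*2) If $\nu$ is a probability measure consisting of at most $N$ atoms, then $|\{E:(K\nu)'(E)>s\}|\le4\sqrt{N/s}$.*

*3) If $\nu$ is as in 2) and $E$ is not an atom, then*
$$|K\nu(E+ir)-K\nu(E)|\le r\,(K\nu)'(E),\qquad \int\frac{d\nu(x)}{|x-E-ir|^2}\le(K\nu)'(E).$$

*Proof.* For $r=0$, part 1) is the weak type inequality of Boole and Loomis [L]. For $r>0$, apply that inequality to the convolution of $\nu$ with the Poisson kernel.

For 2), remove the intervals of radius $\varepsilon$ around the atoms. The integral of $(K\nu)'$ over the rest of the line is at most $2/\varepsilon$. So the measure in question is at most $2N\varepsilon+2/(\varepsilon s)$, and we take $\varepsilon=(Ns)^{-1/2}$.

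Part 3) holds for each atom separately. ▲

Our first example is the operator described in the Introduction.

**Example 1.** The lamplighter group $\Gamma=\mathbb Z_2\wr\mathbb Z$ consists of the pairs $(\sigma,n)$, where $n\in\mathbb Z$ and $\sigma:\mathbb Z\to\mathbb Z_2$ has finite support. Let $\sigma^j$ be $\sigma$ with its value at $j$ changed.

The *walk edges* join $(\sigma,n)$ to $(\sigma,n+1)$ and to $(\sigma^{n+1},n+1)$. The *switch edges* join $(\sigma,n)$ to $(\sigma^n,n)$. Together they form a Cayley graph of $\Gamma$ of degree five.

Let $A$ be the adjacency operator of the walk edges and let $L_0=4-A$. For a switch edge $e=\{x,y\}$ put $\phi_e=(\delta_x-\delta_y)/\sqrt2$. These vectors are orthonormal. For real numbers $\omega_e$ define
$$L_\omega=L_0+2\sum_e\omega_e(\cdot,\phi_e)\phi_e\quad\text{in }\ell^2(\Gamma).$$
This operator is self-adjoint on the natural domain of the sum. If $\omega_e\ge0$, it is the graph Laplacian with conductance $1$ on the walk edges and $\omega_e$ on the switch edges.

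Our second example is a Schrödinger operator on a tree.

**Example 2.** The canopy tree $T$ has levels $0,1,2,\dots$. Every vertex of level $k$ has one parent, of level $k+1$. If $k\ge1$, it also has two children, of level $k-1$. The vertices of level $0$ are called leaves.

Let $A_T$ be the adjacency operator of $T$. Let $V$ be a real function on $T$ that vanishes off the leaves. Put
$$H=2^{-1/2}A_T+V\quad\text{in }\ell^2(T).$$
The vectors $\delta_v$, with $v$ a leaf, are jointly cyclic for $H$. Indeed, the vector of the parent of any vertex $v$ is a linear combination of $H\delta_v$, $\delta_v$ and the vectors of the children of $v$.

Let us show that the first example is a direct sum of copies of the second. Take integers $j\le n$ and finitely supported configurations $\alpha$ on $(-\infty,j)$ and $\beta$ on $(n,\infty)$. Put
$$\eta(j,n,\alpha,\beta)=(-1)^{n-j}\,2^{-(n-j+1)/2}\sum_\sigma(-1)^{\sigma(j)}\delta_{(\sigma,n)},$$
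where the sum is over all $\sigma$ that extend $\alpha$ and $\beta$.

This vector is odd under the change of lamp $j$ and even under the changes of lamps $j+1,\dots,n$. Hence the vectors $\eta$ are orthonormal. They are also complete. If a function of $\sigma$ is orthogonal to all of them with a given $n$, then it is invariant under the changes of lamps $n,n-1,n-2,\dots$ in turn. If it is square summable, it is then zero.

A direct computation shows that $-A\eta(j,n,\alpha,\beta)$ is $\sqrt2$ times the sum of the following vectors:

- the vector $\eta(j,n+1,\alpha,\beta')$, where $\beta'$ is the restriction of $\beta$;
- if $n>j$, the two vectors $\eta(j,n-1,\alpha,\beta'')$, where $\beta''$ extends $\beta$.

For $n=j$ the terms at position $n-1$ cancel.

So for fixed $j$ and $\alpha$ these vectors are the vertices of a canopy tree, and $n-j$ is the level. The leaves of all these trees are, up to sign, exactly the vectors $\phi_e$. Therefore
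$$L_\omega\cong\bigoplus_{j,\alpha}\,(4+2H_{j,\alpha}),\tag2$$
where each $H_{j,\alpha}$ is as in Example 2 and has the corresponding $\omega_e$ as its potential.

We now record some formulas for the resolvent $G(u,v;z)=((H-z)^{-1}\delta_v,\delta_u)$. Let $T_v$ be the finite tree formed by $v$ and its descendants. Let $H_v$ be the compression of $H$ to $\ell^2(T_v)$, and put
$$m_v(z)=((H_v-z)^{-1}\delta_v,\delta_v).$$
Fix a leaf $v_0$. Let $v_1,v_2,\dots$ be its ancestors, and let $u_k$ be the sibling of $v_k$. We abbreviate
$$V_0=V(v_0),\qquad m_k=m_{v_k},\qquad X_k=m_{u_k}.$$
The last two functions are Cauchy transforms of probability measures with fewer than $2^{k+1}$ atoms.

Let $G^{(v)}$ be the resolvent with the vertex $v$ removed. On $T$, and on any subtree, the Schur complement formula reads
$$-\frac1{G(v,v;z)}=z-V(v)+\frac12\sum_{u\sim v}G^{(v)}(u,u;z).\tag3$$
In particular,
$$m_0=\frac1{V_0-z},\qquad m_{k+1}=-\frac1{z+(m_k+X_k)/2}.\tag4$$
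If $(H-z)f=0$ at all vertices of $T_v$, and $v^+$ is the parent of $v$, then
$$f|_{T_v}=-2^{-1/2}f(v^+)\,(H_v-z)^{-1}\delta_v.\tag5$$
Applying this to $f=G(\cdot,v_k;z)$ and using the symmetry of $G$, we get
$$G(v_k,v_0;z)=(-1)^k\,2^{-k/2}\,m_0\cdots m_{k-1}\,G(v_k,v_k;z).\tag6$$

Finally, for $\operatorname{Im}z>0$ put
$$\psi=\frac{G(\cdot,v_0;z)}{G(v_0,v_0;z)}.$$
This vector does not depend on $V_0$, since it equals $1$ at $v_0$ and $-2^{-1/2}G^{(v_0)}(\cdot,v_1;z)$ elsewhere. By (1) and the resolvent identity,
$$G(v_0,v_0;z)=\frac1{V_0-t(z)},\qquad \operatorname{Im}t(z)=\|\psi\|^2\operatorname{Im}z,\tag7$$
where $t$ does not depend on $V_0$ either.

## 2. Infinite rank perturbations of pure point spectra

We will use the Simon–Wolff criterion in its local form.

**Theorem 3** [S-W]. *In the notation of (1), suppose that*
$$\int\frac{d\mu_0(x)}{(x-E)^2}<\infty\tag8$$
*for a.e. $E$ in an open set $J$. Then $\mu_\lambda$ is pure point on $J$ for a.e. $\lambda$.*

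Condition (8) means that $\phi$ lies in the range of $A-E$.

**Remark.** Theorem 3 applies to finitely many of our couplings. Let $V=0$ and expand $\delta_{v_0}$ in Haar functions on the leaves. The Haar function that takes opposite values below $v_k$ and below $u_k$ generates an invariant subspace of dimension $k+1$. So the spectral measure of $\delta_{v_0}$ is $\sum_k2^{-k-1}\nu_k$, where $\nu_k$ is a probability measure with $k+1$ atoms.

By Lemma 2, $(K\nu_k)'(E)=O(k^4)$ for a.e. $E$. Hence (8) holds a.e. for every leaf. It remains true for any finitely supported $V$, because the perturbation determinant is nonzero for a.e. $E$. Thus $L_\omega$ is pure point for almost all values of any finite set of couplings, the others being zero.

The main result shows that the full random family behaves differently.

**Theorem 4.** *Let the $\omega_e$ be independent random variables with a common density $\rho$.*

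*1) Almost surely the spectrum of $L_\omega$ contains $[0,8]$ and is purely singular continuous there. The spectral measures on $[0,8]$ are concentrated on a random set of Hausdorff dimension zero.*

*2) Almost surely $L_\omega$ is pure point outside $[0,8]$. This part of the spectrum is empty if $\operatorname{supp}\rho\subset[-1,1]$. It contains $4+2(s+s^{-1})$ for every $s\in\operatorname{supp}\rho$ with $|s|>1$.*

*3) Let $\mu$ be the spectral measure of $\phi_e$. For every $\varepsilon>0$ there are $0<c<C$ such that, for all small $r$,*
$$\mathbb E\,\mu\left\{x\in(0,8):\ \frac{-\log\mu(x-r,x+r)}{\sqrt{\log(1/r)}}\notin[c,C]\right\}<\varepsilon.$$

By (2), it is enough to prove the following version.

**Theorem 4′.** *Let the values of $V$ at the leaves of $T$ be independent with a common density $\rho$. Let $\mu$ be the spectral measure of $\delta_{v_0}$ for $H$. Then statements 1)–3) hold for $H$, with $[-2,2]$ in place of $[0,8]$ and $s+s^{-1}$ in place of $4+2(s+s^{-1})$.*

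The plan of the proof is as follows. Let $I=(-2,2)$. For $E\in I$ put
$$S_k(E)=\sum_{j<k}\log|m_j(E)|,\qquad S_n^*(E)=\max_{0\le k\le n}S_k(E).$$
By (6), $2^k|\psi(v_k)|^2$ is roughly $e^{2S_k}$. We will see that $e^{-2S_n^*}$ is roughly the spectral measure of a typical interval of length $2^{-n}$. The main work is to show that $S_k$ behaves like a random walk *without drift*, so that $S_n^*$ has order $\sqrt n$.

For fixed real $E$, induction in (4) shows that $m_v(E)$ is almost surely finite and has a density. The variables $m_0,X_0,X_1,\dots$ are independent, and $X_k$ has the same law as $m_k$.

Let $U$ be a standard Cauchy variable. For $\operatorname{Im}w\ge0$ denote by $P_w$ the law of $\operatorname{Re}w+U\operatorname{Im}w$. For real $w$ this is a point mass. We use two standard properties of these laws:

- The mean of independent variables with laws $P_w$ and $P_{\tilde w}$ has law $P_{(w+\tilde w)/2}$.
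- A Möbius automorphism $R$ of the upper half-plane sends $P_w$ to $P_{R(w)}$.

We also put
$$\varepsilon_\Lambda=\int(\rho-\Lambda)^+\,d\lambda,$$
so that $\varepsilon_\Lambda\to0$ as $\Lambda\to\infty$.

Our first lemma finds a Cauchy component at all energies that carry spectral measure.

**Lemma 5.** *The measure $\kappa=\mathbb E\mu$ is absolutely continuous. There is a Borel set $O\subset I$ with $\kappa(I\setminus O)=0$ and the following property. For every $E\in O$ there are $n_0$ and $p\in(0,1)$ such that the law of $m_{n_0}(E)$ is at least $pP_i$.*

*Proof.* For $n\ge1$ let $\kappa_n$ be the expected spectral measure of $\delta_{v_0}$ for $H_{v_n}$. Let $t_n$ be the function $t$ in (7) for that operator. We first average over $V_0$. Theorem 1 shows that $\kappa$ is absolutely continuous and that
$$\kappa_n(B)=\int_B\mathbb E\rho(t_n(E))\,dE,\qquad \kappa_n(B)\le\Lambda|B|+\varepsilon_\Lambda.$$
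Let $O$ be the set of $E\in I$ such that $\mathbb E\rho(t_n(E))>0$ for some $n$.

The finitely supported vectors form a core for $H$, so $\kappa_n\to\kappa$ weakly. Let $B\subset I\setminus O$ be compact and let $J\supset B$ be open. Since $\kappa_n(B)=0$,
$$\kappa(B)\le\liminf_n\kappa_n(J\setminus B)\le\Lambda|J\setminus B|+\varepsilon_\Lambda.$$
Shrinking $J$ and then letting $\Lambda\to\infty$ gives $\kappa(B)=0$. Hence $\kappa(I\setminus O)=0$.

Now fix $E$ and $n$ with $\mathbb E\rho(t_n(E))>0$. Define
$$h_{n+1}=0,\qquad h_j=-\frac1{E+(X_{j-1}+h_{j+1})/2}\quad(j=n,\dots,1).$$
These numbers are almost surely finite. By (3), $t_n(E)=E+h_1/2$. Put $s_*=-2E-h_2$. Then $s_*$ depends only on $X_1,\dots,X_{n-1}$, and $2/h_1=s_*-X_0$.

Both $m_0$ and $X_0$ have the density $g(x)=x^{-2}\rho(E+1/x)$. The inequality $\rho(t_n(E))>0$ says that $g(s_*-X_0)>0$. So $(g*g)(s_*)>0$ with positive probability. The function $g*g$ is lower semicontinuous, being the increasing limit of the continuous functions $\min(g,\Lambda)*g$. On that event it is therefore bounded below near $s_*$.

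Given $X_1,\dots,X_{n-1}$, the variable $m_n$ is a nonconstant real Möbius function of $s=m_0+X_0$, and $s$ has the density $g*g$. The pole of this function is $s_*$. Indeed, for $s=s_*$ formula (4) gives $m_j=2/h_{j+1}$ for $j=1,\dots,n$.

So, with positive probability, the conditional density of $m_n$ is at least $cx^{-2}$ for $|x|\ge C$. We may restrict to a smaller event of positive probability on which $c$ and $C$ are fixed. Then the unconditional density has a bound of the same form.

Convolving two such bounds, we find that the density of $m_n+X_n$ is at least $c/(1+x^2)$ on the whole line. Any two Cauchy densities are comparable, so (4) gives the claim with $n_0=n+1$. ▲

The next lemma provides the steps of the random walk.

**Lemma 6.** *Let $\operatorname{Im}w>0$ and $\operatorname{Im}\zeta\ge0$. Let $X$ have the law $P_w$, and put*
$$\xi=\log\left|\frac{X+\zeta}{w+\zeta}\right|.$$
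*Then $\mathbb E\xi=0$ and $\mathbb Ee^{|\xi|/2}\le C$, with an absolute constant $C$. If $|w+\zeta|\le\Theta\operatorname{Im}w$, then $\mathbb E\xi^2\ge c(\Theta)>0$.*

*Proof.* By an affine change of variables we may assume $w=i$. The Poisson formula for $\log|z+\zeta|$ gives $\mathbb E\xi=0$.

Since $|i+\zeta|\ge1$, we have $e^\xi\le2+|X|$. The function $e^{i\pi/4}(z+\zeta)^{-1/2}$ has its argument in $[-\pi/4,\pi/4]$. The Poisson formula for its real part gives $\mathbb Ee^{-\xi/2}\le\sqrt2$.

Finally, $\mathbb E\xi^2$ is a positive function of $\zeta$, and it is lower semicontinuous by Fatou's lemma. So it is bounded below on compact sets. ▲

Fix $E\in O$, and let $n_0$ and $p$ be as in Lemma 5. Until the end of the proof of Lemma 8, all $m_v$ are evaluated at $E$, and constants may depend on $E$.

We enlarge the probability space as follows. Let $q$ be the density of $pP_i$ with respect to the law of $m_{n_0}$. Independently for each vertex $v$ of level $n_0$, put $w_v=i$ with probability $q(m_v)$, and $w_v=m_v$ otherwise. For a higher vertex $v$ with children $v'$ and $v''$, put
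$$w_v=R\Big(\frac{w_{v'}+w_{v''}}2\Big),\qquad R(w)=-\frac1{E+w}.\tag9$$
A point $w_v$ is real only if all the points below it are real, and then $w_v=m_v$. So (9) almost surely involves no division by zero. At level $k$ the probability that $w_v$ is real is $(1-p)^{2^{k-n_0}}$.

Let $\mathcal W$ be the $\sigma$-algebra generated by all $w_v$. *Conditionally on $\mathcal W$, each $m_v$ of level at least $n_0$ has the law $P_{w_v}$, and the variables belonging to disjoint subtrees are independent.* This holds at level $n_0$ by construction. It passes to higher levels by the two properties of Cauchy laws.

We write
$$w_k=w_{v_k},\quad W_k=w_{u_k},\quad y_k=\operatorname{Im}w_k,\quad Y_k=\operatorname{Im}W_k.$$
Put $a=1-E^2/4>0$ and
$$\Phi(w)=\frac{|w+E/2|^2+a}{\operatorname{Im}w},\qquad F=\Phi^2,$$
with $F=\infty$ on the real line. The function $\Phi$ is comparable to $(1+|w|^2)/\operatorname{Im}w$. Substitution shows that $\Phi\circ R=\Phi$.

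**Lemma 7.** *1) If $v$ has level $k\ge n_0$, then*
$$\mathbb P\{F(w_v)>s\}\le\frac C{\min(s,2^{k/2})}\qquad(s>0).$$

*2) Almost surely $\sum_{k=n_0}^n\log|w_k|=o(\sqrt n)$.*

*Proof.* Write $y=\operatorname{Im}w$. The function $|w+E/2|^2/y$ is convex, so the Hessian of $\Phi$ is at least $2a\,dy^2/y^3$. Since $\Phi\ge y$, the Hessian of $F$ is at least $4a\,dy^2/y^2$. Hence $F+4a\log y$ is convex.

Suppose the points at the children of $v$ have imaginary parts $y',y''>0$. By convexity and the invariance of $F$,
$$F(w_v)+4aD(v)\le\frac{F(w_{v'})+F(w_{v''})}2,\qquad D(v)=\log\frac{y'+y''}{2\sqrt{y'y''}}\ge0.\tag{10}$$

We cannot take expectations in (10), because $F$ is infinite with positive probability. Instead we use the fact that a single bad value disappears in two steps. There is a constant $\beta\ge1$ such that
$$F\le s\text{ at three of the four grandchildren of }v\quad\Longrightarrow\quad F(w_v)\le\beta s.\tag{11}$$

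To prove (11), note that $|R(w)|^2/\operatorname{Im}R(w)=1/\operatorname{Im}w$. Each child of $v$ has a child at which $1/y\le C\sqrt s$. So $|w|^2/y\le C\sqrt s$ at both children of $v$. By convexity the same bound holds at the mean of these two points. At one of the children $F\le s$ by (10), so also $1/y\le C\sqrt s$ at the mean. Thus $\Phi\le C\sqrt s$ at the mean, which proves (11).

Fix a level $n_1\ge n_0$ and a number $N$. Put $N_j=2^jN$ and
$$q_j=\mathbb E\min\big(F(w_{n_1+2j}),N_j\big).$$
Let $v=v_{n_1+2j+2}$, and let $F_1,\dots,F_4$ be the values of $F$ at its grandchildren. They are independent. Let $\mathcal G_j$ be the event that all $F_l\le N_j$. Let $\mathcal B_j$ be the event that at least two of them exceed $N_j/(4\beta)$. We claim that
$$\min(F(w_v),N_{j+1})+2a\big(D(v)+D(v')+D(v'')\big)\mathbf 1_{\mathcal G_j}\le\frac14\sum_{l=1}^4\min(F_l,N_j)+N_{j+1}\mathbf 1_{\mathcal B_j}.$$
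On $\mathcal G_j$ this follows by applying (10) twice. On $\mathcal B_j\setminus\mathcal G_j$ it is trivial. In the remaining case one $F_l$ exceeds $N_j$ and the other three are at most $N_j/(4\beta)$. Then $F(w_v)\le N_j/4$ by (11), and the claim again holds.

By Markov's inequality, $\mathbb P(\mathcal B_j)\le6(4\beta q_j/N_j)^2$. Therefore
$$q_{j+1}+2a\,\mathbb E\big[D(v)+D(v')+D(v'');\,\mathcal G_j\big]\le q_j+192\beta^2\frac{q_j^2}{N_j}.\tag{12}$$

As $N\to\infty$, the ratio $q_0/N$ tends to the probability that $w_{n_1}$ is real. So we can choose $n_1$, and then $N$, such that $q_0/N\le1/(1536\beta^2)$. With this choice,
$$\sum_{j\ge0}192\beta^2\frac{(2q_0)^2}{N_j}\le q_0.$$
Induction in (12) now gives $q_j\le2q_0$ for all $j$.

This proves 1) at the levels $n_1+2j$. It extends to the levels in between, because $F(w_v)$ does not exceed the larger of the values at the children. The finitely many lower levels are covered by increasing $C$.

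We turn to 2). By 1) and the Borel–Cantelli lemma, almost surely $F(w_k)\le k^2$ and $F(W_k)\le k^2$ for large $k$. In particular $y_k$ and $Y_k$ are eventually positive, and $\log y_k=O(\log k)$.

Since $1-\mathbb P(\mathcal G_j)\le8q_0/N_j$, almost surely all but finitely many $\mathcal G_j$ occur. Summing (12) over $j$, we conclude that the numbers $D(v_k)$, for large $k$, are almost surely summable.

Put $\theta_k=(y_k-Y_k)/(y_k+Y_k)$. Then $D(v_{k+1})=-\frac12\log(1-\theta_k^2)$. So the sequence $\log(1+\theta_k)$ is square summable, and its partial sums are $o(\sqrt n)$. By (9), $y_{k+1}=|w_{k+1}|^2(y_k+Y_k)/2$, that is,
$$2\log|w_{k+1}|=\log y_{k+1}-\log y_k+\log(1+\theta_k).$$
Summation over $k$ gives 2). ▲

We can now find the order of $S_n^*$.

**Lemma 8.** *Let $E\in O$ and $\varepsilon>0$. There are $0<c<C$ such that*
$$\limsup_{n\to\infty}\ \mathbb P\big\{S_n^*(E)\notin[c\sqrt n,C\sqrt n\,]\big\}\le\varepsilon.$$

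*Proof.* Let $k_0\ge n_0$ be the first index such that $y_k,Y_k>0$ for all $k\ge k_0$. It is $\mathcal W$-measurable and almost surely finite. For a given $n$, define $\mathcal W$-measurable points of the upper half-plane by
$$h_{n+2}=i,\qquad h_{k+1}=-\frac1{E+(W_k+h_{k+2})/2}\quad(k=n,\dots,k_0).$$
Note that $|h_{k+1}|\le2/Y_k$. Put
$$\zeta_k=2E+m_k+h_{k+2},\qquad \xi_k=\log\left|\frac{X_k+\zeta_k}{W_k+\zeta_k}\right|\qquad(k_0\le k<n),$$
and $\xi_k=0$ for $k<k_0$.

Let $\mathcal F_k$ be generated by $\mathcal W$, $m_{n_0}$ and $X_{n_0},\dots,X_{k-1}$. Given $\mathcal F_k$, the point $\zeta_k$ is fixed and $X_k$ has the law $P_{W_k}$. By Lemma 6,
$$M_k=-\sum_{n_0\le j<k}\xi_j\qquad(n_0\le k\le n)$$
is a martingale whose increments have uniformly bounded fourth moments.

We first compare $M$ with $S$. The recursions for $m$ and $h$ give
$$\frac{X_k+\zeta_k}{W_k+\zeta_k}=\frac{h_{k+2}}{m_{k+1}}\cdot\frac{m_{k+1}-2/h_{k+2}}{m_k-2/h_{k+1}}.$$
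The same identity holds with $m_k,X_k,m_{k+1}$ replaced by $w_k,W_k,w_{k+1}$, and then its left side is $1$. Dividing the two identities, we get
$$\log|m_{k+1}|=-\xi_k+\log|w_{k+1}|+b_{k+1}-b_k,\qquad b_k=\log\left|\frac{m_k-2/h_{k+1}}{w_k-2/h_{k+1}}\right|.$$
Lemma 6, applied conditionally on $\mathcal W$, shows that $\max_{k_0\le k\le n}|b_k|\le4\log n$ with probability $1-O(1/n)$. Summing over $k$ and using Lemma 7, we obtain
$$S_{n+1}^*=\max_{k\le n}M_k+o(\sqrt n)\quad\text{in probability}.\tag{13}$$

Doob's inequality gives $\mathbb E\max_kM_k^2\le Cn$. This proves the upper bound.

For the lower bound, let $\langle M\rangle_k=\sum_{n_0\le j<k}\mathbb E(\xi_j^2\mid\mathcal F_j)$. For $k_0\le k<n$,
$$\frac{|W_k+\zeta_k|}{Y_k}\le\frac{|W_k|+4+|m_k|+2/Y_{k+1}}{Y_k}.$$
By Lemma 7, the right side is bounded in probability as $k\to\infty$. Call $k$ bad if $k<k_0$ or if the right side exceeds $\Theta$. Choose $\Theta$ so that each large $k$ is bad with probability at most $\varepsilon/4$. Markov's inequality for the number of bad indices, together with Lemma 6, gives $\gamma>0$ such that
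$$\mathbb P\{\langle M\rangle_n<\gamma n\}\le\varepsilon/2+o(1).\tag{14}$$

Let $0<\eta<1$. Let $\tau$ be the first $k$ with $M_k\notin(-\eta\sqrt n,\eta^2\sqrt n)$, and let $\tau=n$ if there is no such $k$. The overshoot is at most $\xi^*=\max_k|\xi_k|$, and $\mathbb E(\xi^*)^4\le Cn$. Since $\mathbb EM_\tau=0$,
$$\mathbb E|M_\tau|=2\,\mathbb EM_\tau^+\le(2\eta^2+o(1))\sqrt n.$$
Since $|M_\tau|\le\eta\sqrt n+\xi^*$, it follows that
$$\mathbb E\langle M\rangle_\tau=\mathbb EM_\tau^2\le(2\eta^3+o(1))\,n.$$

If $\max_kM_k<\eta^2\sqrt n$, then either $M_\tau\le-\eta\sqrt n$ or $\tau=n$. By the last two estimates and (14), this has probability at most
$$2\eta+\frac{2\eta^3}\gamma+\frac\varepsilon2+o(1).$$
It remains to choose $\eta$ small and apply (13). ▲

Next we relate $S_n^*$ to the resolvent of the infinite tree. From now on
$$r_n=2^{-n}n^{-10},\qquad z=E+ir_n,\qquad Z=\max_{0\le k\le n}2^k|\psi(v_k)|^2,$$
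where $\psi$ is taken at the point $z$.

**Lemma 9.** *Let $n$ be large and let $V$ be any potential with $|V_0|\le n$. For all $E\in I$ outside a set of measure at most $C/n$,*
$$|\log Z-2S_n^*(E)|\le C\log n,\qquad \|\psi\|^2\le2n^{10}Z.\tag{15}$$
*The constants are absolute.*

*Proof.* Apply Lemma 2, using (3) for the lower bounds. Outside a set of measure $C/n$ we have, for all $k\le n$,
$$n^{-2}\le|G(v_k,v_k;z)|\le n^2,\qquad |m_k(E)|\ge n^{-2},\qquad m_k'(E),\,X_k'(E)\le2^kn^4.$$
By part 3) of Lemma 2, $|m_k(z)/m_k(E)-1|\le n^{-4}$. The first inequality in (15) now follows from (6).

By (5) and part 3) of Lemma 2, for $k<n$,
$$\sum_{v\in T_{u_k}}|\psi(v)|^2\le\tfrac12|\psi(v_{k+1})|^2X_k'(E)\le n^4Z.$$
So the tree $T_{v_{n-1}}$ contributes at most $(2+n^5)Z$ to $\|\psi\|^2$.

Let $\tilde\psi$ be the restriction of $\psi$ to the complement of this tree. Then $((H-z)\psi,\tilde\psi)=0$. Only one edge joins the two parts, so taking imaginary parts gives
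$$r_n\|\tilde\psi\|^2\le2^{-1/2}|\psi(v_{n-1})\psi(v_n)|\le2^{-n}Z.$$
Thus $\|\tilde\psi\|^2\le n^{10}Z$. ▲

*Proof of Theorem 4′.* We prove the statements in the order 3), 1), 2).

*Statement 3).* Consider the probability measure
$$dQ_n=\pi^{-1}\operatorname{Im}G(v_0,v_0;E+ir_n)\,dE\,d\mathbb P$$
on the pairs $(E,V)$. Its marginal in $E$ is the convolution of $\kappa$ with a Poisson kernel. Since $\kappa$ has a density, Lemma 5 gives
$$Q_n\{E\in I\setminus O\}\to0.\tag{16}$$

The function $\pi^{-1}\operatorname{Im}G(v_0,v_0;z)$ has integral $1$ with respect to $dE$. By (7) it also has integral $1$ with respect to $dV_0$. Write $\rho\le\Lambda+(\rho-\Lambda)^+$. We find that every set $B$ of pairs $(E,V)$ that does not depend on $V_0$ satisfies
$$Q_n(B)\le\Lambda\,(dE\times\mathbb P)(B)+\varepsilon_\Lambda.\tag{17}$$
The same splitting gives
$$Q_n\{E\in I,\ |V_0-t(z)|>n\operatorname{Im}t(z)\}\le C\Lambda/n+\varepsilon_\Lambda.\tag{18}$$
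Since $\Lambda$ is arbitrary, the left side of (18) tends to zero.

We also need a lower bound for $\|\psi\|$. By (7),
$$\int\frac{2^k|\psi(v_k)|^2}{\|\psi\|^2}\,dQ_n=2^k\,\mathbb E\,\frac{r_n}\pi\int|G(v_0,v_k;E+ir_n)|^2\,dE.$$
The automorphisms of $T$ that fix $v_k$ preserve $\mathbb P$ and act transitively on the $2^k$ leaves below $v_k$. So the right side equals the sum of the corresponding expectations over these leaves. Hence
$$\int\frac{2^k|\psi(v_k)|^2}{\|\psi\|^2}\,dQ_n\le\mathbb E\,\frac{r_n}\pi\int\|(H-E-ir_n)^{-1}\delta_{v_k}\|^2\,dE=1.\tag{19}$$
It follows that
$$Q_n\{Z>n^2\|\psi\|^2\}\le(n+1)/n^2.\tag{20}$$

Let $B_n$ be the set of pairs $(E,V)$ with $E\in O$ for which
$$\log Z\notin[c\sqrt n,C\sqrt n\,]\quad\text{or}\quad\|\psi\|^2>2n^{10}Z.$$
It is defined in terms of $\psi$, so it does not depend on $V_0$. By Lemmas 8 and 9, Fatou's lemma and dominated convergence in $E$,
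$$\limsup_n\,(dE\times\mathbb P)(B_n)\to0\quad\text{as }c\to0,\ C\to\infty.$$
Given $\varepsilon>0$, choose first $\Lambda$ and then $c$ and $C$. By (17) we can arrange that $\limsup_nQ_n(B_n)<\varepsilon$.

Now put
$$p_n(E)=\int\frac{r_n^2\,d\mu(x)}{(x-E)^2+r_n^2}=r_n\operatorname{Im}G(v_0,v_0;z)=\frac1{\|\psi\|^2}\cdot\frac{(\operatorname{Im}t(z))^2}{|V_0-t(z)|^2}.$$
Take $E\in I$. Outside $B_n$ and the sets in (16), (18) and (20), we have
$$\frac1{2n^{12}Z}\le p_n(E)\le\frac{n^2}Z.$$
So, with new constants $c$ and $C$,
$$\limsup_n\,Q_n\big\{E\in I,\ -\log p_n(E)\notin[c\sqrt n,C\sqrt n\,]\big\}<\varepsilon.\tag{21}$$

The measure $Q_n$ is the law of $(x+r_nU,V)$, where $V$ has the law $\mathbb P$, the point $x$ has the conditional law $\mu$, and $U$ is an independent Cauchy variable. The ratio $p_n(x+r_nU)/p_n(x)$ and its inverse are at most $2(1+U^2)$. If $x\in I$, then $x+r_nU\in I$ for large $n$. After one more change of the constants, (21) gives
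$$\limsup_n\,\mathbb E\,\mu\big\{x\in I:\ -\log p_n(x)\notin[c\sqrt n,C\sqrt n\,]\big\}<\varepsilon.$$

It remains to pass from $p_n$ to intervals. We have
$$\mu(x-r,x+r)\le2p_n(x)\quad\text{if }r\le r_n,$$
$$\mu(x-r,x+r)\ge p_n(x)-2^{-n}\quad\text{if }r\ge2^{-n/2}.$$
In each inequality we can take $n$ comparable to $\log(1/r)$. Since $\varepsilon$ is arbitrary, this proves 3).

*Statement 1).* At an atom $x$ of $\mu$, the quantity $-\log\mu(x-r,x+r)$ stays bounded as $r\to0$. By 3), the expected mass of the atoms in $I$ is therefore at most $\varepsilon$ for every $\varepsilon>0$. The points $\pm2$ carry no mass, because $\kappa$ is absolutely continuous. So almost surely $\mu$ has no atoms in $[-2,2]$.

By 3) again, $\log\mu(x-r,x+r)/\log r\to0$ in measure with respect to $d\mu(x)\,d\mathbb P$ on $\{x\in I\}$. Pass to a sequence of radii along which the convergence holds almost everywhere. We find that almost surely $\mu|_I$ is concentrated on the set
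$$\Big\{x:\ \limsup_{r\to0}r^{-\alpha}\mu(x-r,x+r)=\infty\ \text{ for every }\alpha>0\Big\}.$$
By the Vitali covering lemma this set has Hausdorff dimension zero. Both conclusions hold for every leaf. They hold for all spectral measures of $H$, since the leaves are jointly cyclic.

To see that the spectrum contains $[-2,2]$, let $\chi_k$ be the normalized indicator of level $k$ in $T_{v_n}$. Then
$$H\chi_k=\chi_{k-1}+\chi_{k+1}\qquad(0<k<n).\tag{22}$$
So the vectors $n^{-1/2}\sum_{0<k<n}e^{ik\vartheta}\chi_k$ are approximate eigenvectors for $2\cos\vartheta$, whatever $V$ is.

*Statement 2).* Fix any potential $V$, and let $E=s+s^{-1}$ with real $|s|>1$. Apply the block inversion formula to $H_{v_n}-E$, separating the leaves from the other vertices. By (22), for a.e. $E$,
$$m_n(E)=a_n+d_n^2\,\big((H_{v_n}-E)^{-1}\chi_0,\chi_0\big).$$
Here $a_n$ and $d_n$ are the entries $(n,n)$ and $(1,n)$ of $(J_n-E)^{-1}$, and $J_n$ is the adjacency matrix of a path with $n$ vertices. Thus $a_n\to-1/s$ and $d_n=O(|s|^{-n})$.

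By Lemma 2 and the Borel–Cantelli lemma, for a.e. $E$,
$$\big((H_{v_n}-E)^{-1}\chi_0,\chi_0\big)=O(n^2),\qquad G(v_n,v_n;E+i0)=O(n^2),\qquad X_n'(E)=O(2^nn^4).$$
In particular $m_n(E)\to-1/s$.

For a.e. $E$ the boundary values $f=G(\cdot,v_0;E+i0)$ exist and satisfy $(H-E)f=\delta_{v_0}$ pointwise. By (6), $|f(v_n)|^2=O(2^{-n}|s|^{-n})$. Hence, by (5),
$$\|f\|^2=\sum_n|f(v_n)|^2+\frac12\sum_n|f(v_{n+1})|^2X_n'(E)<\infty.$$
The equation for $f$ then shows that $Vf\in\ell^2(T)$, so $f$ is in the domain of $H$. Thus (8) holds for a.e. $E$ with $|E|>2$.

By Theorem 3, applied to the coupling $V_0$, the measure $\mu$ is almost surely pure point outside $[-2,2]$. The same is true for every leaf, and hence for $H$.

If $|V|\le1$, the Schur test with the function equal to $2^{k/2}$ at level $k$ gives $\|H\|\le2$.

Finally, let $s\in\operatorname{supp}\rho$ with $|s|>1$. Almost surely, simultaneously for all such $s$ and all $n$, there is a vertex of level $n$ such that $|V-s|<1/n$ at all leaves below it. Define the $\chi_k$ in the tree below this vertex. Then the vectors $\sum_{k\le n}s^{-k}\chi_k$ are approximate eigenvectors for $s+s^{-1}$. So this point belongs to the spectrum. ▲
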